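\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Orb}{\mathsf O}
\newcommand{\hh}{\mathfrak h}
\newcommand{\U}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inter}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Long time stability and nonlinear instability of Breathers\\
in a mixed FPU-KG model}
\author{Claude}
\date{Autonomous unpublished manuscript}

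\begin{document}
\maketitle

\begin{abstract}
We study the single-site Breathers of a mixed Fermi-Pasta-Ulam Klein-Gordon chain near the anti-continuous limit, uniformly in the number of sites.

A Breather of small amplitude $R$ is shown to be orbitally stable, at every distance $\eps\ll R$, for times $(R/C\eps)^{\kappa/R^2}$. For arbitrary amplitude, and with no Diophantine condition, stability at distance $\sqrt c$ holds for times $\exp(\kappa/\sqrt c)$, where $c$ is the coupling.

We then prove that the time cannot be made infinite. For an open set of parameters which accumulates at every point of the anti-continuous limit, the Breather of the infinite chain is Lyapunov unstable, and the same escape occurs in long finite chains. The escape time shows that the exponent $\kappa/R^2$ is optimal up to the value of $\kappa$.
\end{abstract}

\section{Introduction and statement of the results}

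This paper concerns the mixed Fermi-Pasta-Ulam Klein-Gordon (FPU-KG) chain
\begin{equation}\label{e.H}
H(x,y)=\frac12\sum_j\big[y_j^2+x_j^2+a(x_{j+1}-x_j)^2\big]
+\frac14\sum_j\big[x_j^4+b(x_{j+1}-x_j)^4\big],
\end{equation}
with couplings $a,b\ge0$. The index $j$ runs over $\ZZ/N\ZZ$, with $N\ge3$, or over $\ZZ$. We write $N=\infty$ in the latter case. The Klein-Gordon (KG) chain is the case $b=0$.

The phase space is $\ell^2\times\ell^2$, with norm $\norm\cdot$. We write $d$ for the distance from a point to a set and $d_H$ for the Hausdorff distance. If $\phi(t)$ is the solution with initial datum $\phi$, then $\Orb(\phi)$ is its orbit and $\Orb_T(\phi)=\{\phi(t):|t|\le T\}$.

When $a=b=0$, the motion in which only the site $0$ oscillates, with energy $R^2/2$, has a frequency $\omega_0(R)=1+\frac38R^2+O(R^4)$ which increases from $1$ to $\infty$. This motion continues to a periodic orbit of \eqref{e.H}, the Breather of MacKay and Aubry \cite{MA}, as long as
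\[
c:=a+bR^2
\]
is small compared with $R^2$ (see Proposition \ref{p.br}). We denote by $\Orb(\Psi)$ the Breather of energy $R^2/2$, and we call $R$ its amplitude.

Paleari and Penati \cite[Theorem 1.1]{PP} proved the following, uniformly in $N$. Given an integer $r$, an amplitude $R<R_*(r)$ and $\eps\ll R^2$, there are $c_*(r,R,\eps)$ and $\delta(\eps)$ such that, for couplings below $c_*$, an orbit starting $\delta$-close to the Breather remains $\eps$-close to it for times of order $\eps^2R^{-4}(Rr)^{-2r}$. Our first result strengthens this theorem.

\begin{theorem}\label{t.stab}
For every $R_0>0$ there are $C\ge1$ and $\kappa>0$ with the following property. Let $3\le N\le\infty$, $0<R\le R_0$, $c\le R^2/C$ and $0<\eps\le R/C$. Then
\begin{equation}\label{e.main}
d(\phi,\Orb(\Psi))\le\eps/C\quad\Longrightarrow\quad
d_H\big(\Orb_T(\phi),\Orb(\Psi)\big)\le\eps
\end{equation}
in each of the following cases:
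\begin{itemize}
\item[(i)] $R\le1/C$ and $T=2\pi\,(R/C\eps)^{\kappa/R^2}$;
\item[(ii)] $\eps\ge C\sqrt c$ and $T=2\pi\,e^{\kappa/\eps}$.
\end{itemize}
\end{theorem}

It is natural to ask whether one can take $T=\infty$, or at least a time which grows faster than every power of $1/\eps$. Our second result shows that one cannot.

\begin{theorem}\label{t.inst}
Let $m>n\ge1$ be coprime odd integers with $m\ge5$. Define $R_{m,n}$ by $\omega_0(R_{m,n})=m/n$, and put $\beta=1/(2m-4)$. There is an open set $\U_{m,n}$ of parameters $(a,b,R)\in(0,\infty)^3$, with $(0,0,R_{m,n})$ in its closure, such that for each of its points there are $C,T_1,\eps_0>0$ with the following properties.
\begin{itemize}
\item[(i)] Let $N=\infty$. For every $T_0>T_1$ there is a solution of \eqref{e.H} such that
\[
C^{-1}|t|^{-\beta}\le d(\phi(t),\Orb(\Psi))\le C|t|^{-\beta},
\qquad -T_0\le t\le-T_1 .
\]
In particular the Breather is orbitally unstable.
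\item[(ii)] For every small $\delta>0$ and every $N\ge N_0(\delta)$ there is $\phi$ with $d(\phi,\Orb(\Psi))<\delta$ such that $d(\phi(t),\Orb(\Psi))>\eps_0$ at some time $0<t\le C\delta^{-(2m-4)}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c.opt}
(a) The exponent in Theorem \ref{t.stab}(i) is optimal up to a constant factor: the statement is false for $\kappa>32/3$.

(b) For every $R$ in a dense $G_\delta$ subset of $(0,\infty)$ there is a sequence of couplings $(a,b)\to(0,0)$ along which the Breather of amplitude $R$ of the infinite chain is orbitally unstable.
\end{corollary}

We first compare Theorem \ref{t.stab} with \cite{PP}. The threshold on the couplings now depends neither on $\eps$ nor on the time scale, $\delta$ is proportional to $\eps$, and radii up to order $R$ are allowed. The time in \cite{PP} is at most $e^{O(1/R)}$, whatever the choice of $r$, and it shrinks with $\eps$. The time in (i) is already of order $R^{-\kappa/R^2}$ for $\eps=R^2/C$, and it grows as $\eps\to0$. Pelinovsky, Penati and Paleari \cite{PPP} later reached times $\exp({\rm const}/R^2)$ for the KG chain with $a$ of order $R^2$, a regime adjacent to ours. They left open whether longer or infinite times are possible.

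For amplitudes of order one the reference result is that of Bambusi \cite{B96}. For $b=0$ and a Diophantine frequency, it gives stability at distance $\sqrt a$ for times of order $\exp(a^{-1/6})$. Part (ii), with $\eps=C\sqrt c$, raises the exponent from $1/6$ to $1/2$ and removes the arithmetic condition. On the other hand, \cite{B96} also covers other potentials and smaller radii. Our proof combines the periodic approximations of Lochak \cite{L} with the interpolation of near-identity maps by Hamiltonian flows \cite{Ne,BG}, a combination used for quasi-integrable maps by Gelfreich and Vieiro \cite{GV}. We need a form of the interpolation whose error vanishes to high order at a fixed point.

Theorem \ref{t.inst} contrasts with the asymptotic stability proved by Bambusi \cite{B13} for $N=\infty$, $b=0$ and an anharmonic potential vanishing to order $8$. The mechanism is as follows. If $a\ll b$, the nonlinear coupling moves the frequency $\nu$ of the two neighbours of the excited site out of the phonon band, and this creates an internal mode. Let $\omega$ be the frequency of the Breather, and suppose that $n\omega-(m-1)\nu$ lies in the band. Then the Breather feeds the internal mode while it emits phonons. The phonons leave, so the process is irreversible.

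This is the Fermi golden rule of \cite{Si,SW}, with the destabilizing sign. Such instabilities were studied for excited states of Schr\"odinger equations in \cite{Cu,KPS}, and were predicted for multi-site Breathers, by formal expansions and numerics, in \cite{CKP}. We know of no earlier proof for a single-site Breather. Two points need new work. We prove, rather than assume, that the golden rule coefficient is nonzero at arbitrarily high order. Moreover, a cubic nonlinearity in one dimension is too strong for Strichartz estimates, so we describe the radiation by nonlinear geometrical optics.

We do not decide the stability for all times when $b=0$, nor for a fixed finite $N$. We also do not determine the best $\kappa$, nor whether the exponent $1/2$ is optimal.

Section \ref{s.back} collects the perturbative tools. Theorem \ref{t.stab} is proved in Section \ref{s.stab}, and Theorem \ref{t.inst} with its Corollary in Section \ref{s.inst}. The Appendix contains the proofs of two statements of Section \ref{s.back}.

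\section{Background: almost invariant functions and normal forms}\label{s.back}

\subsection{Near-identity symplectic maps}

Let $B_\rho$ be the ball of radius $\rho$ in the complexification of $\ell^2\times\ell^2$, and let $X_Q$ be the Hamiltonian vector field of $Q$. The following Lemma is proved in the Appendix.

\begin{lemma}\label{l.Q}
There are absolute constants $\mu_0,\kappa_0,C_0>0$ with the following property. Let $\Phi$ be a real analytic symplectic map on $B_\rho$, with $\Phi(0)=0$ and $\norm{\Phi(v)-v}\le\mu\rho$, where $\mu\le\mu_0$. Then there is a real polynomial $Q$ with $Q(0)=0$ such that, for $\norm v\le\rho/12$,
\[
\norm{X_Q(v)-(\Phi(v)-v)}\le C_0\mu^2\norm v,\qquad
|Q(\Phi(v))-Q(v)|\le C_0\mu\norm v^2\Big(\frac{6\norm v}\rho\Big)^{\kappa_0/\mu}.
\]
\end{lemma}

\subsection{The Breather and its return map}\label{ss.ret}

In this subsection and in Section \ref{s.stab}, constants depend only on $R_0$.

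Let $\hh(J)=J+\frac38J^2+\dots$ be the energy of the oscillator $\ddot x+x+x^3=0$ as a function of its action. At maximal elongation $X$ the period is $4\int_0^{\pi/2}(1+\frac12X^2(1+\sin^2s))^{-1/2}ds$, so $\hh''>0$ on $[0,\infty)$.

Put $\eta=R^2$, rescale $(x,y)$ by $R$, and divide $H$ by $\eta$. The Breather now has energy $1/2$. We use action-angle variables $(J,\theta)$ at the site $0$, and Birkhoff coordinates $u_j\in\RR^2$, with actions $I_j=|u_j|^2/2$, at the other sites. Then
\[
H=\hh_\eta(J)+\sum_{j\ne0}\hh_\eta(I_j)+cW(J,\theta,u),\qquad \hh_\eta(J)=\hh(\eta J)/\eta .
\]
The change of coordinates and the function $W$ are analytic and bounded on a fixed complex neighbourhood of the uncoupled orbit, uniformly in $N$, $a$, $b$ and $0<\eta\le R_0^2$. For small $c$ we have $1/2\le\dot\theta\le C$.

For $E$ close to $1/2$, solve $H=E$ as $J=-K(\theta,u)$. With $\theta$ as time, $u$ follows the Hamiltonian $K=K_0+O(c)$, where
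\[
K_0=-\hh_\eta^{-1}\Big(E-\sum\hh_\eta(I_j)\Big)={\rm const}+\frac M\omega+\eta Z(u),\qquad M=\sum_{j\neq0}I_j .
\]
Here $\omega=\hh'(\eta J_E)$ is the uncoupled frequency at the energy $E=\hh_\eta(J_E)$. The function $Z$ depends only on the actions, and
\[
Z=\frac3{8\omega}\sum I_j^2+\frac{\hh''(\eta J_E)}{2\omega^3}M^2+O(\norm u^6).
\]
Hence, for small real $u$,
\begin{equation}\label{e.Z}
C^{-1}\norm u^4\le Z(u)\le C\norm u^4 .
\end{equation}
Let $\Pi$ and $\Pi_0$ be the time $2\pi$ maps of $K$ and $K_0$.

\begin{proposition}\label{p.br}
There is $\rho_1>0$ such that, if $c/\eta$ is small and $|E-\frac12|\le\rho_1$, the map $\Pi$ has a unique fixed point $u_*$ in $B_{\rho_1}$. It satisfies $\norm{u_*}+\norm{\partial_Eu_*}\le Cc/\eta$. The map $\Pi_*(v)=\Pi(u_*+v)-u_*$ satisfies
\begin{equation}\label{e.Pi}
\norm{\Pi_*(v)-\Pi_0(v)}\le Cc\norm v\qquad\text{on }B_{\rho_1}.
\end{equation}
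\end{proposition}

\begin{proof}
We have $\Pi=\Pi_0+O(c)$ and $\Pi_0(u)=\mathsf Ru+O(\eta\norm u^3)$, where $\mathsf R$ rotates each $u_j$ by the angle $2\pi/\omega$. Since $\eta/C\le\omega-1\le C\eta$, we get $\norm{(1-\mathsf R)^{-1}}\le C/\eta$. So $(1-\mathsf R)^{-1}(\Pi-\mathsf R)$ maps $B_{\rho_1}$ into itself and is a contraction, with constant $C(\rho_1^2+c/\eta)\le1/2$. This gives $u_*=O(c/\eta)$. The bound on $\partial_Eu_*$ follows from $\partial_E\Pi(u_*)=O(\eta\norm{u_*}+c)$. Finally,
$\Pi_0(u_*+v)-\Pi_0(u_*)-\Pi_0(v)=O(\eta\norm{u_*}\norm v)$, which gives \eqref{e.Pi}.
\end{proof}

The orbit of $u_*$ for $E=1/2$ is $\Orb(\Psi)$. By uniqueness it is even in $j$. The proof works also in the norm $\sum e^{|j|}|u_j|$, so the bound on $u_*$ holds in that norm too.

\subsection{Resonant normal form around the Breather}

We return to the unscaled variables, take $N=\infty$, and consider only even configurations, $x_{-j}=x_j$ and $y_{-j}=y_j$. The integers $m,n$ are those of Theorem \ref{t.inst}.

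\paragraph{Phonons.}
Sequences $w$ are indexed by $j\ge1$, the product $\inter{\cdot,\cdot}$ is antilinear in its first entry, and $\mathbf e$ is the first basis vector. We set $\norm w_\pm^2=\sum e^{\pm j/2}|w_j|^2$, and we call $\ell_\pm$ the corresponding spaces. Let $(Lw)_j=2w_j-w_{j+1}-w_{j-1}$, with $w_0=0$, and
\[
D=(1+aL)^{1/2},\qquad \Omega(k)=\sqrt{1+2a(1-\cos k)}=\sum_{l\in\ZZ}\Omega_le^{ikl}.
\]
The matrix of $D$ is $\Omega_{i-j}-\Omega_{i+j}$, and $|\Omega_l|\le Ce^{-4|l|}$ for small $a$. Define also
\[
F(w)=\frac14\sum_{j\ge1}X_j^4+\frac b4\sum_{j\ge0}(X_{j+1}-X_j)^4,\qquad
X=D^{-1/2}\frac{w+\bar w}{\sqrt2},\quad X_0=0 .
\]
Let $F_4$ be the part of $F$ of degree two in $w$ and two in $\bar w$.

\paragraph{Local and short range polynomials.}
We use canonical variables $(I,\theta,\zeta,w)\in\RR\times\mathbb T\times\CC\times\ell^2$, with equations
\[
\dot I=-\partial_\theta H,\qquad\dot\theta=\partial_IH,\qquad
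i\dot\zeta=\partial_{\bar\zeta}H,\qquad i\dot w=\partial_{\bar w}H .
\]
We consider polynomials in $(I,\zeta,\bar\zeta,w,\bar w)$, where $I$ counts twice in the degree. Their coefficients are analytic in $\theta$, and are measured by their Fourier coefficients with an exponential weight.

A polynomial is \emph{local} if its coefficients are summable with the weight $e^{j}$, where $j$ is the largest index of a variable $w_j$ or $\bar w_j$ in the monomial. A polynomial in $(w,\bar w)$ alone is of \emph{short range} if the coefficients of the monomials containing a given index are summable, uniformly in that index, with the weight $e^{\rm diam}$. Here diam is the diameter of the set of indices of the monomial. For example $F$ is of short range, and so is $\inter{w,(D-1)w}$, with norm $O(a)$.

The Poisson bracket of a local polynomial with a local or short range one is local. The bracket of two short range polynomials is of short range. For $f$ of degree $k$ in $(w,\bar w)$ we have
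\[
\norm{\partial_{\bar w}f}_+\le C\norm w_\infty^{k-1}\quad(f\text{ local}),\qquad
\norm{\partial_{\bar w}f}\le C\norm w_\infty^{k-2}\norm w\quad(f\text{ of short range}).
\]
The matrix $V$ of a local quadratic form satisfies $|(Vw)_j|\le Ce^{-3j/4}\norm w_-$, so it maps $\ell_-$ to $\ell_+$.

\begin{proposition}\label{p.nf}
There is an open set $\U_{m,n}$, with $(0,0,R_{m,n})$ in its closure, on which $b$ is as small as we wish, $b^{3/2}<a<2b^{3/2}$, and the following holds. Near the Breather there are analytic canonical coordinates $(I,\theta,\zeta,w)$ in which the Breather is the circle $I=\zeta=w=0$ and the Hamiltonian is
\begin{equation}\label{e.nf}
h(I,P)+\inter{w,(D+V(I,P))w}+2\Re\big(S\inter{w,G(I,P)}\big)+Z_*+F_4(w)+F_{\ge6}(w)+\cR ,
\end{equation}
where $P=|\zeta|^2$ and $S=e^{-in\theta}\bar\zeta^{\,m-1}$. Moreover:
\begin{itemize}
\item[(i)] The terms containing $h$, $V$, $G$ and $Z_*$ are real local polynomials. Each monomial of $Z_*$ is the product of $S^l$ or $\bar S^l$ with a monomial in $(I,P,w,\bar w)$. Its degree in $(w,\bar w)$ is at least $4$, or is $3$ with $l\ge1$, or is $2$ with $l\ge2$.
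\item[(ii)] $F_{\ge6}$ is a short range polynomial whose terms have degree at least $6$. The remainder $\cR$ is analytic and has no terms of degree $\le10m$.
\item[(iii)] The function $\lambda=n\partial_Ih-(m-1)\partial_Ph$ satisfies $|\lambda(0,0)-1-a|<a/2$. In the local norm,
\[
V(0,0)=O(b^2),\qquad G(0,0)=a\big(g_0\mathbf e+O(b^{1/2})\big),
\]
where $g_0\ne0$ and the implied constants depend only on $m,n$.
\end{itemize}
\end{proposition}

The proof is in the Appendix.

\section{Long time stability of the FPU-KG Breather}\label{s.stab}

We use the scaled variables of Subsection \ref{ss.ret}, at a fixed energy $E$.

\subsection{Confinement for the return map}

Given integers $q\ge1$ and $p$, and a radius $\rho\le\rho_1/2$, put
\[
\Delta=\frac1\omega-\frac pq,\qquad \mu=C_1q\,(|\Delta|+\eta\rho^2+c),
\]
where $C_1$ is a large constant. Assume that $\mu$ is small.

The flow of $M$ is $2\pi$-periodic and commutes with that of $Z$. Hence $\Pi_0^q$ is the time $2\pi q$ map of $K_\Delta=\Delta M+\eta Z$. The rotation $\mathsf R$ is an isometry of the complexified space, so $\Pi_0$ has Lipschitz constant $1+C\eta\rho^2$ on $B_{2\rho}$. By \eqref{e.Pi} and induction, for $v\in B_\rho$ and $k\le q$,
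\[
\norm{\Pi_*^k(v)}\le2\norm v,\qquad \norm{\Pi_*^k(v)-\Pi_0^k(v)}\le Ckc\norm v .
\]
It follows that $\Pi_*^q(v)=v+2\pi qX_{K_\Delta}(v)+O((qc+\mu^2)\norm v)$, and that Lemma \ref{l.Q} applies to $\Phi=\Pi_*^q$. The function $Q$ given by that Lemma satisfies, for real $v$ with $\norm v\le\rho/12$,
\begin{equation}\label{e.Q}
Q(v)=\pi q\Delta\norm v^2+2\pi q\eta Z(v)+O\big((qc+\mu^2)\norm v^2\big).
\end{equation}
Either of the first two terms can provide a barrier.

\begin{lemma}\label{l.conf}
Let $v$ be real with $\norm v\le\sigma$, and let $\mu$ be small enough.
\begin{itemize}
\item[(a)] There is a constant $L_1$ such that, if $|\Delta|\ge L_1(\eta\rho^2+c)$ and $\sigma\le\rho/72$, then $\norm{\Pi_*^k(v)}\le6\sigma$ for $0\le k\le(\rho/36\sigma)^{\kappa_0/\mu}$.
\item[(b)] For every $L_2\ge1$ there is $\Lambda$ such that, if $|\Delta|+c\le L_2\eta\sigma^2$ and $\rho=24\Lambda\sigma$, then $\norm{\Pi_*^k(v)}\le2\Lambda\sigma$ for $0\le k\le2^{\kappa_0/\mu}$.
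\end{itemize}
\end{lemma}

\begin{proof}
Put $v_k=\Phi^k(v)$. One step of $\Phi$, or part of it, at most doubles the norm. So it is enough to bound $v_k$ by half of the stated radius.

(a) For large $L_1$ we have $\mu\le2C_1q|\Delta|$, and by \eqref{e.Q} the function $Q/(\pi q\Delta)$ lies between $\frac34\norm\cdot^2$ and $\frac54\norm\cdot^2$. Suppose that $\norm{v_j}\le3\sigma$ for $j<k$. Then $\norm{v_k}\le\rho/12$, and Lemma \ref{l.Q} gives
\[
\tfrac34\norm{v_k}^2\le\tfrac54\sigma^2+Ck\sigma^2(18\sigma/\rho)^{\kappa_0/\mu}
\le\big(\tfrac54+C2^{-\kappa_0/\mu}\big)\sigma^2 .
\]
Thus $\norm{v_k}\le3\sigma$, and the claim follows by induction.

(b) Take $\Lambda^2\ge L_2$, so that $\mu\le Cq\Lambda^2\eta\sigma^2$. By \eqref{e.Z} and \eqref{e.Q}, the function $Q/(q\eta\sigma^4)$ is at most $C(L_2+\mu\Lambda^2)$ on the ball of radius $\sigma$. On the shell $\Lambda\sigma\le\norm\cdot\le2\Lambda\sigma$ it is at least $\Lambda^4/C-CL_2\Lambda^2-C\mu\Lambda^4$. For large $\Lambda$ and small $\mu$ these two bounds differ by at least $\Lambda^4/2C$. As long as $\norm{v_k}<\Lambda\sigma$, one step changes $Q/(q\eta\sigma^4)$ by at most $C\Lambda^44^{-\kappa_0/\mu}$. The orbit cannot jump over the shell, and it cannot reach the shell in $2^{\kappa_0/\mu}$ steps.
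\end{proof}

\subsection{Proof of Theorem \ref{t.stab}}

In this proof $C$ is the constant of the Theorem, and it is chosen last.

In the scaled variables, $\phi$ is within $\eps/CR$ of the Breather. Its energy $E$ differs from $1/2$ by $O(\eps/CR)$. By Proposition \ref{p.br}, its first crossing of $\theta=0$ takes place at $u=u_*(E)+v$, with
\[
\norm v\le\sigma:=C_2\eps/CR
\]
for some constant $C_2\ge1$. While the iterates $\Pi_*^k(v)$ are $O(\sigma)$, the solution is within $O(\sigma)$ of the point of the Breather with the same angle $\theta$. In the original variables this distance is $O(\eps/C)$, which is at most $\eps$ for large $C$. Since $\theta$ makes a full turn during $[-2\pi,2\pi]$, both halves of the Hausdorff distance are controlled. Each return takes a time bounded from below, and negative times are treated in the same way with $\Pi^{-1}$. So it remains to count returns.

(i) Take $p=q=1$. Then $|\Delta|=1-1/\omega$ is comparable to $\eta$. Choose a constant $\rho$ with $2L_1\eta\rho^2\le|\Delta|$. For large $C$ we have $2L_1c\le|\Delta|$ and $\sigma\le\rho/72$, and $\mu\le C_3\eta$ is small. Lemma \ref{l.conf}(a) gives $(\rho/36\sigma)^{\kappa_0/C_3\eta}$ returns. For large $C$ we have $\rho/36\sigma\ge2R/C\eps$, and the factor $2^{\kappa_0/C_3\eta}$ absorbs the constants.

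(ii) Put $s=R\sigma=C_2\eps/C$. Then $s$ is small and $c\le s^2=\eta\sigma^2$. By Dirichlet's theorem there are $p,q$ with $1\le q\le1/s$ and $q|\Delta|\le s$. Let $L'=(72^2+1)L_1$. If $|\Delta|\ge L's^2$, we apply part (a) of the Lemma with $\rho=72\sigma$. Otherwise we apply part (b) with $L_2=L'+1$. In both cases $\mu=O(s+qs^2)=O(s)$. We obtain at least $2^{\kappa'/s}$ returns for some constant $\kappa'>0$, which proves (ii). \qed

\section{Nonlinear instability of the FPU-KG Breather}\label{s.inst}

Fix $(a,b,R)\in\U_{m,n}$, and work with the Hamiltonian \eqref{e.nf}. Times are negative, and $\tau=-t\ge T_1$ is large. The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may now depend on $a,b,R$. They do not depend on $T_0$, on $T_1$, or on the parameter $\ell$ introduced below.

The function
\[
Y=(m-1)I+nP
\]
Poisson commutes with $I$, $P$, $S$ and $w$, hence with all the terms of \eqref{e.nf} except $\cR$. We write $V_P$, $G_P$, $\lambda_P$ for the values of $V$, $G$, $\lambda$ at $Y=0$.

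\subsection{The outgoing wave}

\begin{lemma}\label{l.lin}
(a) Let $P(t)$ be small, and let $i\dot r=(D+V_{P(t)})r+e_1+e_2$ on a time interval, with $r=0$ at its left end. Then
\[
\norm r_{L^\infty\ell^2}+\norm r_{L^2\ell_-}\lesssim\norm{e_1}_{L^2\ell_+}+\norm{e_2}_{L^1\ell^2}.
\]
(b) For small $P$ define $k_P\in(0,\pi)$ by $\Omega(k_P)=\lambda_P$. The equation $(D+V_P-\lambda_P)u_P=-G_P$ has a solution of the form
\[
u_P(j)=A_Pe^{ik_Pj}+u^\flat_P(j),
\]
with $A_P\in\CC$ and $u_P^\flat\in\ell_+$ smooth in $P$. It satisfies $\Gamma_P:=\Im\inter{u_P,G_P}>0$.
\end{lemma}

\begin{proof}
For $\Im k>0$ the matrix of $(L-2+2\cos k)^{-1}$ is
\begin{equation}\label{e.green}
e^{ik\max(i,j)}\,\frac{\sin(k\min(i,j))}{\sin k}.
\end{equation}
Its entries are bounded by $\min(i,j)$. For $z$ near $1$ we have $(D-z)^{-1}=a^{-1}(L-(z^2-1)/a)^{-1}(D+z)$. Hence $(D-z)^{-1}:\ell_+\to\ell_-$ has norm at most $C/a$ for all $z\notin\RR$, with $C$ absolute.

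(a) Suppose first that $V=0$. By Kato's smoothing theorem \cite{K}, this uniform resolvent bound implies $\norm{e^{-itD}w}_{L^2\ell_-}\lesssim\norm w$. The contribution of $e_2$ then follows from Minkowski's inequality, and the $L^\infty\ell^2$ bound for $e_1$ follows by duality. By Plancherel's theorem in time, the map $e_1\mapsto r$ has norm at most $C/a$ from $L^2\ell_+$ to $L^2\ell_-$. Now $V_P:\ell_-\to\ell_+$ has norm at most $Cb^2+O(P)$, and $b^2/a\le b^{1/2}$. So the term $V_Pr$ can be absorbed.

(b) Let $\mathsf G=(D-\lambda_P-i0)^{-1}$ and $u_P=-(1+\mathsf GV_P)^{-1}\mathsf GG_P\in\ell_-$. By Proposition \ref{p.nf}(iii) we have $\sin k_P\ge1/2$, so $u_P$ is smooth in $P$. Moreover $u_P=-\mathsf G(G_P+V_Pu_P)$, and the last bracket is $O(e^{-3j/4})$ together with its derivatives in $P$. Formula \eqref{e.green} then gives the decomposition. It also gives $\Im\inter{\mathbf e,\mathsf G\mathbf e}=2\lambda_P\sin k_P/a$. Therefore, by Proposition \ref{p.nf}(iii), at $P=0$ we have $\Gamma_0=2a|g_0|^2\sin k_0+a\,\mathrm{err}$, where $|\mathrm{err}|\le Cb^{1/2}$ and $C$ depends only on $m,n$. This is positive for small $b$.
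\end{proof}

\subsection{An approximate solution}

\paragraph{The internal mode.}
The equations of motion give $\dot S/S=-in\partial_IH+i(m-1)\bar\zeta^{-1}\partial_\zeta H$. Keep only the first three terms of \eqref{e.nf}, and set $Y=0$ and $w=Su_P$. Since $|S|^2=P^{m-1}$, the right hand side becomes
\[
\Xi(P)=-i\lambda_P+i(m-1)^2P^{m-2}\inter{G_P,u_P}+iP^{m-1}\xi(P),
\]
with $\xi$ real and smooth. Thus $\Re\Xi=(m-1)^2\Gamma_PP^{m-2}$.

Fix a solution $S_0(t)$ of $\dot S_0=\Xi(P_0)S_0$, where $P_0=|S_0|^{2/(m-1)}$ is small and positive. Then $\dot P_0=2(m-1)\Gamma_{P_0}P_0^{m-1}$. So, for large $\tau$,
\begin{equation}\label{e.P0}
P_0^{m-2}=\frac{1+O(\tau^{-2\beta})}{2(m-1)(m-2)\Gamma_0\,\tau},\qquad
|\partial_t^\alpha P_0|\lesssim\tau^{-2\beta-\alpha},\qquad |S_0|\asymp\tau^{-1/2-\beta}.
\end{equation}

\paragraph{The radiation.}
Put $k(s)=k_{P_0(s)}$ and $v(s)=\Omega'(k(s))\asymp1$. Write $A_{P_0}S_0=B_0e^{i\Theta_0}$, with $\dot\Theta_0=-\lambda_{P_0}$. By \eqref{e.P0}, $|\partial_t^\alpha B_0|\lesssim\tau^{-1/2-\beta-\alpha}$.

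For $x\ge0$ define the emission time $s=s(t,x)\le t$ by $x=v(s)(t-s)$. Since $|v'(s)|(t-s)\lesssim|s|^{-2\beta}$ is small, $s$ is well defined and smooth. With $\sigma=\tau+x$, we have $|s|\asymp\sigma$, $|s_x|\asymp1$ and $|\partial_x^\alpha s|\lesssim\sigma^{1-\alpha}$.

Let $\cN=\partial_{\bar w}F_4$. Up to a local term, $\cN$ is a translation invariant cubic map with exponentially decaying kernel. That map multiplies a plane wave $Ae^{ikj}$ by $\gamma(k)|A|^2$, where $\gamma(k)=\frac34\Omega(k)^{-2}(1+16b\sin^4\frac k2)$. With $k$ and $v$ evaluated at $s(t,x)$, we set
\begin{align*}
\Theta(t,x)&=\Theta_0(s)+kx-\Omega(k)(t-s),\\
B(t,x)&=B_0(s)\,\mathcal J(t,s)^{-1/2}\exp\Big(-i\gamma(k)|B_0(s)|^2\int_s^t\frac{dt'}{\mathcal J(t',s)}\Big),
\end{align*}
where $\mathcal J(t,s)=1-(t-s)v'(s)/v(s)$. Differentiation along the rays $s={\rm const}$ gives
\begin{equation}\label{e.wkb}
\Theta_x=k,\qquad\Theta_t=-\Omega(k),\qquad B_t+vB_x+\tfrac12v_xB+i\gamma(k)|B|^2B=0 .
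\end{equation}
We also have $|\partial_x^\alpha B|\lesssim\sigma^{-1/2-\beta-\alpha}$ and $|\partial_x^\alpha k|\lesssim\sigma^{-\alpha}$.

\paragraph{Modulation.}
The radiation must follow the true function $S$, and not only $S_0$. Consider a solution of \eqref{e.nf} starting at the time $-T_0$. Extend $S$ to $t<-T_0$ by solving $\dot S=\Xi(P)S$, with $P=|S|^{2/(m-1)}$. Fix $\chi\in C_c^\infty(0,1)$, with $\chi\ge0$ and $\int\chi=1$, and a large number $\ell$. Define
\[
\psi=\log(S/S_0),\qquad\tilde\psi(t)=\int_0^1\psi(t-\ell t')\chi(t')\,dt',\qquad
\cB(t,x)=B(t,x)\,e^{\tilde\psi(s(t,x))}.
\]
We decompose
\[
w=U+Su_P^\flat+r,\qquad U_j(t)=\cB(t,j)e^{i\Theta(t,j)} .
\]
The initial data depend on a parameter $\alpha\in[-\frac52,\frac52]$. They are
\[
\psi=\alpha T_0^{\beta-1},\qquad\theta=0,\qquad Y=0,\qquad r=0\qquad\text{at }t=-T_0 .
\]
Here $\zeta(-T_0)$ is determined by $S(-T_0)$, with a choice of root that is continuous in $\alpha$. Finally we put
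\[
q(t)=\tau\Re\psi(t),\qquad
\mathcal E(t)=\norm r_{L^\infty([-T_0,t];\ell^2)}+\norm r_{L^2([-T_0,t];\ell_-)} .
\]

\subsection{Estimate of the error}

\begin{proposition}\label{p.boot}
Let $\ell$ be large, and then let $T_1$ be large. Suppose that, for $-T_0\le t\le t_*\le-T_1$,
\begin{equation}\label{e.boot}
|q|\le3\tau^\beta,\qquad|Y|\le\tau^{-3},\qquad\mathcal E\le\tau^{-1-\beta/2}.
\end{equation}
Then the last two bounds hold with a factor $1/2$. Moreover $|q(t')-q(t)|\lesssim\tau^{\beta/2}$ for $-T_0\le t\le t'\le t_*$.
\end{proposition}

\begin{proof}
Recall that $\beta\le1/6$.

\emph{Step 1: sizes.} Write
\[
\dot\psi=g+f,\qquad g=\Xi(P)-\Xi(P_0),\qquad f=\dot S/S-\Xi(P),
\]
so that $f=0$ for $t<-T_0$. We have $P=P_0e^{2\Re\psi/(m-1)}$. As long as $|\Re\psi|\le\tau^{-2\beta}$, \eqref{e.P0} gives $\Re g=\tau^{-1}\Re\psi\,(1+O(\tau^{-2\beta}))$. Hence
\begin{equation}\label{e.q}
\dot q=O(\tau^{-1-2\beta}|q|)+\tau\Re f .
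\end{equation}
By Gronwall's lemma, $|q|\le5T_0^\beta$ for $t<-T_0$. So $|\Re\psi|\lesssim\tau^{\beta-1}$ and $|P-P_0|\lesssim\tau^{-1-\beta}$ for all $t\le t_*$. On $[-T_0,t_*]$ we obtain
\begin{equation}\label{e.size}
P\asymp\tau^{-2\beta},\quad|I|\lesssim\tau^{-2\beta},\quad|S|\asymp\tau^{-1/2-\beta},\quad
\norm w_\infty\lesssim\tau^{-1/2-\beta},\quad\norm w\lesssim\tau^{-\beta}.
\end{equation}
Since $(10m-1)\beta>5$, the remainder $\cR$ contributes $O(\tau^{-5})$ to each of $\dot Y$, $\dot S/S$ and $\dot w$. In particular $|Y|\lesssim\tau^{-4}$, which improves the second bound in \eqref{e.boot}.

\emph{Step 2: the internal mode.} By Proposition \ref{p.nf}(i) and \eqref{e.size}, $Z_*$ contributes $O(\tau^{-2-2\beta})$ to $\dot S/S$. The terms containing $G$ and $V$ are Lipschitz in $w\in\ell_-$, with constant $O(|S|/P)$. Therefore
\begin{equation}\label{e.f}
|f|\lesssim\tau^{\beta-1/2}\norm{w-Su_P}_-+\tau^{-2}.
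\end{equation}
By \eqref{e.size} this gives first $|f|\lesssim1/\tau$. Consequently $|\dot\psi|+|\tilde\psi'|\lesssim1/\tau$ and $|\psi-\tilde\psi|\lesssim\ell/\tau$. It follows that
\begin{equation}\label{e.B}
|\cB|\lesssim\sigma^{-1/2-\beta},\quad|\cB_x|\lesssim\sigma^{-3/2-\beta},\quad
|\cB_{xx}|\lesssim\sigma^{-5/2-\beta}+\sigma^{-1/2-\beta}|\tilde\psi''(s)| .
\end{equation}
Consider the plane wave $p_j=SA_Pe^{ik_Pj}$, $j\in\ZZ$. At $x=0$ we have $\cB e^{i\Theta}=A_{P_0}Se^{\tilde\psi-\psi}$. Using \eqref{e.B} and $|k(s(t,j))-k_P|\lesssim(1+j)/\tau$, we get
\begin{equation}\label{e.Up}
|U_j-p_j|\lesssim\ell(1+j)^2\tau^{-3/2-\beta},\qquad j\ge1 .
\end{equation}
Now $w-Su_P=r+U-p$. So \eqref{e.f} improves to $|f|\lesssim\tau^{\beta-1/2}\norm r_-+\ell\tau^{-2}$. For $T_1$ large, depending on $\ell$, this gives
\begin{equation}\label{e.f2}
\norm f_{L^2(-\infty,t)}\lesssim\tau^{-3/2+\beta/2}.
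\end{equation}
Insert this in \eqref{e.q}, apply the Cauchy--Schwarz inequality on each dyadic time interval, and sum. The result is $|q(t')-q(t)|\lesssim\tau^{\beta/2}$.

As a function of $\log P$, $\Xi$ has first and second derivatives $O(P)$. Also $|\Re\dot\psi|\lesssim|\Re\psi|/\tau+|f|$. Hence $|\dot g|\lesssim\tau^{-2\beta}(\tau^{\beta-2}+|f|)$. To estimate $\tilde\psi''$ we let the second derivative act on $g$ in the first term, and on $\chi$ in the second. We obtain
\begin{equation}\label{e.psi2}
\norm{\tilde\psi''}_{L^2(-\infty,t)}\lesssim\tau^{-3/2-\beta}+\ell^{-1}\tau^{-3/2+\beta/2}.
\end{equation}

\emph{Step 3: the residual of $U$.} We call \emph{admissible} a sum $e_1+e_2$ with
\[
\norm{e_1}_+\lesssim\ell\tau^{-3/2-\beta},\qquad
\norm{e_2}\lesssim\tau^{-2-\beta}+\ell^{-1}\tau^{-2-\beta/2}.
\]
We claim that
\begin{equation}\label{e.res}
i\dot U-DU-\cN(U)+(D-\lambda_P)p\quad\text{is admissible.}
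\end{equation}
For $j\ge1$ and $l\in\ZZ$ set
\[
\mathcal T_{j,l}=e^{i\Theta+ikl}\big(\cB+l\cB_x+\tfrac i2l^2k_x\cB\big),
\]
with all functions evaluated at $(t,j)$. The factor $e^{\tilde\psi(s)}$ is constant along the rays. Since $v=\Omega'(k)$ and $v_x=\Omega''(k)k_x$, \eqref{e.wkb} gives
\begin{equation}\label{e.sum}
\sum_{l\in\ZZ}\Omega_l\mathcal T_{j,l}
=e^{i\Theta}\big(\Omega(k)\cB-iv\cB_x-\tfrac i2v_x\cB\big)
=i\dot U_j-\gamma(k)|B|^2U_j .
\end{equation}
We compare this with
\[
(DU)_j=\sum_{l>-j}\Omega_lU_{j+l}-\sum_{i\ge1}\Omega_{i+j}U_i .
\]
For $l>-j$, Taylor's formula and \eqref{e.B} give
\[
|U_{j+l}-\mathcal T_{j,l}|\lesssim(1+|l|)^{8}\Big(\sigma^{-5/2-\beta}
+\sigma^{-1/2-\beta}\Big|\int_j^{j+l}|\tilde\psi''(s(t,x))|\,dx\Big|\Big).
\]
After summation against $|\Omega_l|$, the $\ell^2$ norm of this error is $O(\tau^{-2-\beta}+\tau^{-1/2-\beta}\norm{\tilde\psi''}_{L^2(-\infty,t)})$. It is admissible by \eqref{e.psi2}.

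For $l\le-j$ we replace $\mathcal T_{j,l}$ by $p_{j+l}$, and in the sum over $i$ we replace $U_i$ by $p_i$. By \eqref{e.B}, \eqref{e.Up} and the decay of $\Omega_l$, the error is $O(\ell e^{-j}\tau^{-3/2-\beta})$, which is admissible. Thus, up to admissible terms,
\[
(DU)_j-\sum_{l\in\ZZ}\Omega_l\mathcal T_{j,l}
=-\sum_{l\le-j}\Omega_lp_{j+l}-\sum_{i\ge1}\Omega_{i+j}p_i=((D-\lambda_P)p)_j .
\]
The last equality holds because $\sum_l\Omega_lp_{j+l}=\lambda_Pp_j$. Finally, \eqref{e.B} gives
\[
\cN(U)_j=\gamma(k)|\cB|^2U_j+O(\sigma^{-5/2-3\beta})+O(e^{-j}\tau^{-3/2-3\beta}),
\]
and $(|\cB|^2-|B|^2)U_j=O(\sigma^{-5/2-2\beta})$, because $|\Re\tilde\psi(s)|\lesssim\sigma^{\beta-1}$. These errors are admissible. Together with \eqref{e.sum}, this proves \eqref{e.res}.

\emph{Step 4: the equation for $r$.} By \eqref{e.size} and the bound on $Y$,
\[
i\dot w=(D+V_P)w+SG_P+\cN(U)+\text{admissible terms}.
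\]
Indeed, $\partial_{\bar w}Z_*$ and $\cN(U+Su_P^\flat)-\cN(U)$ are $O(\tau^{-3/2-3\beta})$ in $\ell_+$. In $\ell^2$, the term $\partial_{\bar w}F_{\ge6}$ is $O(\tau^{-2-5\beta})$, and $\cN(w)-\cN(w-r)$ is $O(\tau^{-1-2\beta}\norm r)$.

Next, $|\dot S/S+i\lambda_P|+|\dot P|\lesssim1/\tau$, so $i\partial_t(Su_P^\flat)-\lambda_PSu_P^\flat$ is admissible. So is $V_P(U-p)$, by \eqref{e.Up}. Subtract these relations and \eqref{e.res} from the equation for $w$. Since $p+Su_P^\flat=Su_P$, we find
\[
i\dot r=(D+V_P)r+S\big[(D+V_P-\lambda_P)u_P+G_P\big]+\text{admissible terms},
\]
and the square bracket vanishes. Lemma \ref{l.lin}(a) on $[-T_0,t]$ now gives
\[
\mathcal E(t)\lesssim\ell\,\tau^{-1-\beta}+\ell^{-1}\tau^{-1-\beta/2}.
\]
This is at most $\frac12\tau^{-1-\beta/2}$ if $\ell$, and then $T_1$, are large.
\end{proof}

\subsection{Proof of Theorem \ref{t.inst} and of Corollary \ref{c.opt}}

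By Proposition \ref{p.boot} and continuity, all the bounds \eqref{e.boot} hold as long as the first one does. We secure the first one by a shooting argument.

Let $\mathcal I_\pm$ be the set of $\alpha\in[-\frac52,\frac52]$ for which there is $t\in[-T_0,-T_1]$ such that $|q|<3\tau^\beta$ on $[-T_0,t]$ and $\pm q(t)>2|t|^\beta$. These two sets are relatively open, and $\pm\frac52\in\mathcal I_\pm$. They are disjoint, because after the time $t$ the function $q$ varies only by $O(|t|^{\beta/2})$. Hence some $\alpha$ belongs to neither set. For this $\alpha$ we have $|q|\le2\tau^\beta$ on the whole of $[-T_0,-T_1]$, so \eqref{e.size} holds there. The distance from the Breather is comparable to $|I|+|\zeta|+\norm w\asymp\tau^{-\beta}$. This proves (i).

For (ii), let $C$ be the constant of (i), and take $T_0=(2C/\delta)^{2m-4}$ and $\eps_0=T_1^{-\beta}/2C$. This settles the case $N=\infty$. For finite $N$, restrict the solution of (i) to the sites $-N/2<j\le N/2$. A compact curve in $\ell^2$ has uniformly small tails. So the restriction solves the equations of the periodic chain up to an error which tends to $0$ as $N\to\infty$. By Gronwall's lemma, it is approximated on $[-T_0,-T_1]$ by a true solution, with an error which also tends to $0$. For the same reason, the restriction of $u_*$ is an approximate fixed point of the contraction in Proposition \ref{p.br}. Hence the restricted Breather approximates the Breather of the periodic chain, and (ii) follows for large $N$. \qed

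\medskip
To prove Corollary \ref{c.opt}(a), take $n=m-2$ with $m$ large and odd. Then $\omega_0(R_{m,n})-1=2/(m-2)$, and so
\[
2m-4=\big(\tfrac{32}3+o(1)\big)R_{m,n}^{-2}.
\]
Points of $\U_{m,n}$ close to $(0,0,R_{m,n})$ satisfy the hypotheses of Theorem \ref{t.stab}(i). If $\kappa>32/3$, then for large $m$ and $\eps\to0$ that statement contradicts Theorem \ref{t.inst}(ii).

For (b), fix an integer $k\ge1$. The set of $R$ such that $(a,b,R)$ belongs to some $\U_{m,n}$, for some $a,b<1/k$, is open. Its closure contains all the $R_{m,n}$, which are dense in $(0,\infty)$. The intersection over $k$ is a dense $G_\delta$ by Baire's theorem. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{l.Q}}

Let $g=\sum g_k(v,\dots,v)$ be a series whose terms $g_k$ are symmetric multilinear maps with values in a Banach space. Put $|g|_r=\sum\norm{g_k}r^k$, and take $r=\rho/6$. Cauchy's estimate and polarization give
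\[
|\Phi-{\rm id}|_r\le\mu\rho\sum_{k\ge1}(e/6)^k\le6\mu r .
\]
Let $k_0=\lfloor1/30\mu\rfloor$. For a polynomial $g$ of degree at most $k_0$, multilinearity gives
\begin{equation}\label{e.comp}
|g\circ\Phi-g|_r\le\big((1+6\mu)^{k_0}-1\big)|g|_r\le\tfrac14|g|_r,\qquad
|g\circ\Phi-g|_{r/2}\le C\mu|g|_r .
\end{equation}
We work modulo terms of degree greater than $k_0$. Let $\mathsf Ug=g\circ\Phi$, which is well defined because $\Phi(0)=0$. By \eqref{e.comp}, the series $\cL=\log\mathsf U$ converges, and $\norm\cL<1/2$. Put $X=\cL\,{\rm id}$.

We use Carlson's theorem \cite[\S5.81]{T}: an entire function of exponential type less than $\pi$ which vanishes on the nonnegative integers is identically zero. For a bounded bilinear map $\mathsf B$, it applies to
\[
s\mapsto e^{s\cL}\mathsf B(g,g')-\mathsf B(e^{s\cL}g,e^{s\cL}g') .
\]
Differentiating at $s=0$, we see that $\cL$ obeys the Leibniz rule. By induction on the degree, $\cL g=dg\cdot X$.

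Carlson's theorem also applies to the difference between the symplectic form and its pull-back by $e^{s\cL}{\rm id}$, truncated at degree $k_0-1$. Differentiating at $s=0$, we see that $X$ is Hamiltonian. Let $Q$ be its Hamiltonian, truncated at degree $k_0$. Then $\cL Q=dQ\cdot X=0$, so $\mathsf UQ=Q$. In other words, $Q\circ\Phi-Q$ has no terms of degree at most $k_0$. Since $|X|_r\le C\mu r$ and $|Q|_r\le C\mu r^2$, \eqref{e.comp} gives
\[
|Q(\Phi(v))-Q(v)|\le C\mu r^2(\norm v/r)^{k_0+1}.
\]
This is the second estimate, with $\kappa_0=1/60$.

For the first one, the series of the logarithm gives $X-(\mathsf U-1){\rm id}=(\mathsf U-1)g$, with $|g|_r\le C\mu r$. By \eqref{e.comp} its norm $|\cdot|_{r/2}$ is $O(\mu^2r)$. The terms of degree at least $k_0$ in $X$ and in $\Phi-{\rm id}$ have norm $|\cdot|_{r/2}$ at most $C2^{-k_0}\mu r\le C\mu^2r$. All these maps vanish at $0$, and the first estimate follows. \qed

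\subsection{Proof of Proposition \ref{p.nf}}

Here constants depend only on $m,n$. We take $b$ small, $b^{3/2}<a<2b^{3/2}$, and $R$ in a small fixed neighbourhood of $R_{m,n}$. Taylor expansions are considered up to degree $10m$, and $O(\cdot)$ refers to the local norm. The strip of analyticity in $\theta$ shrinks finitely many times.

\paragraph{Coordinates.}
On even configurations, divide $H$ and the symplectic form by $2$. At the site $0$ use the action $I_c=J/2$ and the angle $\theta$, with $x_0$ maximal at $\theta=0$. At the site $1$ use the complex Birkhoff coordinate $\zeta$, so that $x_1=(\zeta+\bar\zeta)/\sqrt2+\dots$. On the other sites put
\[
X_j=x_{j+1},\qquad w=\big(D^{1/2}X+iD^{-1/2}(y_{j+1})_{j\geq1}\big)/\sqrt2 .
\]
Write $z=(\zeta,w)$. The Hamiltonian is $H_*+H_{01}+H_{12}$, where
\begin{align*}
H_*&=\tfrac12\hh(2I_c)+\hh(|\zeta|^2)+\inter{w,Dw}+F(w),\\
H_{01}&=\tfrac a2(x_1-x_0)^2+\tfrac b4(x_1-x_0)^4,\\
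H_{12}&=a\big(\tfrac12x_1^2-x_1X_1\big)+\tfrac b4\big[(X_1-x_1)^4-X_1^4\big].
\end{align*}
A monomial has \emph{type} $(k,p,q)$ if it contains $e^{ik\theta}$, its degree in $\zeta$ minus its degree in $\bar\zeta$ is $p$, and the same difference for $w$ is $q$. We call it \emph{fast} if $km\ne n(p+q)$. Since $m$ and $n$ are coprime, the other monomials have $(k,p+q)=l(n,m)$ with $l\in\ZZ$.

We call a local expansion \emph{split} if it has the form $f'(I,\theta,\zeta)+f''(\zeta,w)+O(b^2)$, with $f',f''=O(b)$. The sum $H_{01}+H_{12}$ is split. The bracket with $H_*$ preserves this form, and the bracket of two split expansions is $O(b^2)$.

\paragraph{Step 1: the Breather.}
By Subsection \ref{ss.ret}, the Breather is a graph $I_c=I_b(\theta)$, $z=z_b(\theta)$. It is within $O(b)$ of the uncoupled orbit in the norm with weight $e^j$. Its component $w_b$ is a periodic solution of $i\dot w=w+O(b\norm w+b^2)$, in the same norm. As $1$ is not a multiple of the frequency, $w_b=O(b^2)$. Make the canonical change
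\[
(I,\theta,z)\mapsto\big(I_b(\theta)+I-2\Im\inter{z_b'(\theta),z},\ \theta,\ z_b(\theta)+z\big).
\]
The circle $I=z=0$ is now invariant. So there are no terms of degree $1$, and the term of degree $0$ is a constant, which we drop. The coefficient of $I$ is a function of $\theta$ equal to $\omega_0(R)+O(b)$. A reparametrization of $\theta$ of size $O(b)$, with the dual rescaling of $I$, turns it into a constant $\omega$.

Let $I_0$ be the mean of $I_b$, and from now on evaluate $H_*$ and $H_{01}$ at $I_c=I_0+I$. Up to $O(b^2)$, the changes just made are generated by a Hamiltonian of size $O(b)$ which depends only on $(I,\theta,\zeta)$. So the new Hamiltonian has the form
\begin{equation}\label{e.split}
H_*+H_{01}+H_{12}+\{H_*,\chi\}+O(b^2),\qquad\chi=\chi'(I,\theta,\zeta)+\chi''(\zeta,w)\ \text{split}.
\end{equation}
Further transformations with split generators preserve this form.

\paragraph{Step 2: the quadratic part.}
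The part of degree $2$ is $H_2+\mathsf b(\theta,z)$, where $H_2=\omega I+|\zeta|^2+\inter{w,Dw}$ and $\mathsf b$ is split. On fast monomials of degree $2$, the operator $\{H_2,\cdot\}$ is an $O(a)$ perturbation of a diagonal operator whose eigenvalues have modulus $|k\omega-p-q|\ge(1+|k|)/C$.

We look for a local quadratic generator $\chi(\theta,z)$, made of fast monomials, which removes all the fast terms of degree $2$. In the unknown $\mathsf y=\{H_2,\chi\}$, this condition reads
\[
\mathsf y=-\mathsf b_{\rm fast}+O\big(\norm{\mathsf y}(\norm{\mathsf y}+b)\big),
\]
and it is solved by contraction. The generator is split, because the diagonal operator preserves the split form. Since $m\ge5$, the remaining quadratic terms have $k=p+q=0$. So the part of degree $2$ is now $\omega I+\inter{z,\cA z}$, with $\cA$ Hermitian.

In \eqref{e.split}, the bracket $\{H_*,\chi'\}$ has no terms with $k=p=0$. The quadratic terms of $\{H_*,\chi''\}$ with $p+q=0$ are $O(ab)$. So $\cA$ can be read from $H_*+H_{01}+H_{12}$:
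\begin{equation}\label{e.A}
\inter{z,\cA z}=(1+\nu_1b+a)|\zeta|^2+\inter{w,Dw}-a\Re(\bar\zeta w_1)+O(b^2).
\end{equation}
Here $\nu_1>0$ is $3/2$ times the mean of $x_0^2$ at $I_c=I_0$.

\paragraph{Step 3: the internal mode and the choice of parameters.}
We look for an eigenvector $(1,v)$ of $\cA$, with eigenvalue $\nu$. In block form the equations are $v=(\nu-\cA_{ww})^{-1}\cA_{w\zeta}$ and $\nu=\cA_{\zeta\zeta}+\cA_{\zeta w}v$. Since $\cA_{ww}-1=O(a)$ and $a\ll b$, a contraction in the norm with weight $e^j$ gives
\begin{equation}\label{e.v}
\nu=1+\nu_1b+O(a),\qquad v=-\frac a{2\nu_1b}\,\mathbf e+O(b).
\end{equation}
The number $\lambda_0=n\omega-(m-1)\nu$ is continuous in $(a,b,R)$, and
\[
\lambda_0=1+n\big(\omega_0(R)-m/n\big)+O(b).
\]
We define $\U_{m,n}$ by adding the condition $|\lambda_0-1-a|<a/2$ to those already imposed. This set is open. By the intermediate value theorem, it contains a point $(a,b,R)$ for each pair $(a,b)$ under consideration. On it we have $R-R_{m,n}=O(b)$ and $n\omega-m=O(b)$. From now on the parameters belong to $\U_{m,n}$.

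\paragraph{Step 4: the first terms which depend on $\theta$.}
We remove the local fast terms of degrees $3,\dots,m$ by successive Lie transforms, leaving $F$ as it is. The homological operator is again an $O(b)$ perturbation of a diagonal operator without small divisors. So the generators are split, and \eqref{e.split} persists.

After this, the terms of degree less than $m$ do not depend on $\theta$. Those of degree $m$ which depend on $\theta$ are $e^{in\theta}$ times a polynomial in $z$ alone, and the conjugate. We compute them from \eqref{e.split}. The functions $H_{12}$ and $\{H_*,\chi''\}$ do not depend on $\theta$. The function $\{H_*,\chi'\}$ does not contain $w$, and its coefficient of $e^{in\theta}\zeta^m$ is $O(b)\,(n\hh'(2I_0)-m)=O(b^2)$. So these terms are
\begin{equation}\label{e.g}
e^{in\theta}\big((bg_1+O(a))\zeta^m+O(b^2)\big)+{\rm c.c.},
\end{equation}
where $g_1$ is the coefficient of $e^{in\theta}\zeta^m$ in $\frac14(x_1-x_0)^4$ at the amplitude $R_{m,n}$.

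We show that $g_1\ne0$. The function $x_0$ is a multiple of a Jacobi cosine. By its classical Fourier series \cite[Eq.~22.11.2]{DLMF}, $x_0=\sum_{k\ \rm odd}c_ke^{ik\theta}$ with all $c_k>0$. By the equation of motion, the $n$-th coefficient of $x_0^3$ is $(n^2\omega_0^2-1)c_n=(m^2-1)c_n$.

At $\bar\zeta=0$ we have $x_1=\mathsf f(\zeta)=\sum_{k\ \rm odd}\mathsf f_k\zeta^k$, and the frequency $\hh'(\zeta\bar\zeta)$ equals $1$. So $\mathsf f(\zeta e^{-it})$ solves $\ddot x+x+x^3=0$. Hence the $k$-th coefficient of $\mathsf f^3$ is $(k^2-1)\mathsf f_k$. As $\mathsf f_1=1/\sqrt2$, induction gives $\mathsf f_k>0$ for all odd $k$. Since $m$ is odd, only the terms $-x_1x_0^3-x_1^3x_0$ contribute to $g_1$. Therefore
\[
g_1=-2(m^2-1)\,c_n\mathsf f_m\ne0 .
\]

\paragraph{Step 5: diagonalization.}
Let $\mathsf O$ be the unitary rotation, in the plane spanned by $(1,0)$ and $(0,v)$, which takes $(1,0)$ to the normalized eigenvector. Since $\norm v^2=O(b)$,
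\[
\mathsf O(\zeta,w)=\big(\zeta-\inter{v,w},\ w+\zeta v\big)+O(b).
\]
We substitute $\mathsf Oz$ for $z$. This changes $F$ only by local terms which do not depend on $\theta$. The quadratic part becomes $\omega I+\nu P+\inter{w,(D+V(0,0))w}$. By \eqref{e.A} and \eqref{e.v}, applied to $\cA-1$,
\[
V(0,0)=O\big(b\norm v^2+a\norm v+b^2\big)=O(b^2).
\]
By \eqref{e.v} and \eqref{e.g}, the coefficient of $e^{in\theta}\zeta^{m-1}w$ becomes $ag_0\mathbf e+O(b^2)$. Here $g_0=mg_1/2\nu_1\neq0$, with $\nu_1$ evaluated at $R_{m,n}$.

\paragraph{Step 6: the remaining terms.}
We first remove $F-F_4$ with a quartic short range generator. This is possible because the divisors for $\inter{w,Dw}$ are $\pm2+O(a)$ and $\pm4+O(a)$. Apart from local terms, this creates only the short range terms $F_{\ge6}$.

We then normalize the local terms of degrees $3,\dots,10m$. On the monomials of type $(k,p,q)$, the homological operator is multiplication by $\pm i(k\omega-p\nu-q)$, plus an operator of norm $O(a)$ which preserves the type. For fast monomials the divisor is bounded away from zero. For $(k,p+q)=l(n,m)$ it equals
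\[
(q-l)(\nu-1)+l(\lambda_0-1)=(q-l)\nu_1b+O(a).
\]
Since $a\ll b$, the operator is invertible unless $q=l$. So we can remove all the local monomials except those of type $l(n,m-1,1)$. These are the monomials listed in \eqref{e.nf} and in (i). All the transformations are analytic near the Breather, and the terms of higher degree form $\cR$. This proves (i) and (ii).

It remains to check (iii). We have $\lambda(0,0)=\lambda_0$, and the quadratic part is unchanged in this step. The generators of degree less than $m$ do not depend on $\theta$. Their brackets with terms which depend on $\theta$ have degree greater than $m$. The generator of degree $m$ changes, at that degree, only the types which are removed. Hence the coefficient of $e^{in\theta}\zeta^{m-1}w$ is still the one found in Step 5, and $G(0,0)=a(g_0\mathbf e+O(b^{1/2}))$. \qed

\end{document}
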